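\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ooh}{\tilde{\Oh}}
\newcommand{\occ}{\mathrm{output}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\ped}{\mathsf{ped}}
\newcommand{\search}{\mathsf{Search}}
\DeclareMathOperator{\polylog}{polylog}

\title{Streaming dictionary matching with edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary matching with $k$ edits we are given $d$ patterns of length at most $n$, and after each letter of a text we must report the patterns that are within edit distance $k$ of a suffix of the text read so far. For the Hamming distance, there is a streaming algorithm with $\Oh(kd\log^k d\polylog n)$ space and $\Oh(k\log^k d\polylog n+|\occ|)$ time per letter [Gawrychowski, Starikovskaya, CPM 2019]. For the edit distance, the best known streaming solution treats the patterns one by one and spends time linear in $d$ on every letter. We give the first streaming algorithm for the edit distance whose time per letter is polylogarithmic for every fixed $k$. For any $k\le\log d$, it uses $\Oh(d\log^k d\polylog n)$ space and $\Oh((\log^k d+3^k|\occ|)\polylog n)$ time per letter, without amortisation. The space can be reduced to $\Oh(d\polylog n)$, which is optimal up to a polylogarithmic factor independent of $k$; the time then becomes $\Oh((\log^{4k}d+|\occ|\log^{2k}d)\polylog n)$. The algorithm is randomised and correct with high probability. Under the Strong Exponential Time Hypothesis, time $d^{1-\varepsilon}$ per letter after polynomial preprocessing is possible only for $k=\Oh(\log d)$.
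\end{abstract}

\section{Introduction}\label{sec:introduction}
In dictionary matching, a set of $d$ patterns is fixed in advance, and the task is to locate every place where one of them appears in a text. The automaton of Aho and Corasick~\cite{AC75} does so in one scan of the text, in space proportional to the total length of the patterns.

When the text is noisy, one has to allow errors. The two standard ways of counting them are the Hamming distance, which allows only substitutions of letters, and the edit distance, which also allows insertions and deletions. We study the second. In \emph{dictionary matching with $k$ edits}, at each position of the text we must report every pattern that is within edit distance $k$ of a substring ending there, together with the smallest such distance. We denote the set of these patterns by $\occ$. The same problem for the Hamming distance is \emph{dictionary matching with $k$ mismatches}.

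In the word-RAM model, the main tool for both problems is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL04}, which multiplies the size of a trie and the number of searches in it by $\Oh(\log^k d)$. Smaller indexes were given by Chan et al.~\cite{CLSTW11} and, for mismatches, by Kociumaka and Radoszewski~\cite{KR26} and by Bibbens, Borevitz, and McCauley~\cite{BBM26}. All these structures need access to the indexed strings.

In the streaming model, there is no such access. The patterns are first preprocessed, and the cost of this step is not counted. The text then arrives letter by letter, and each position must be answered before the next letter is read. Everything that the algorithm remembers about the patterns or the text counts towards its space. We use $n$ for a common upper bound on $d$, the lengths of the patterns, and the length of the text; a longer text can be processed in overlapping pieces. All streaming algorithms below are randomised and correct with high probability\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c$ of our choice. The notation $\Ooh$ hides a factor $\log^{\Oh(1)}n$ whose exponent does not depend on $k$. Logarithms are binary.}.

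For exact matching, Porat and Porat~\cite{PP09} showed that a single pattern needs only $\Ooh(1)$ space and time per letter. Clifford et al.~\cite{CFPSS15} and Golan and Porat~\cite{GP17} handled $d$ patterns in $\Ooh(d)$ space and $\Ooh(1)$ time per letter.

For the Hamming distance, a single pattern can be matched in $\Ooh(k)$ space and $\Ooh(\sqrt k)$ time per letter~\cite{CKP19}, following~\cite{PP09,CFPSS16,GKP18}. Gawrychowski and Starikovskaya~\cite{GS22} solved dictionary matching with $k$ mismatches in $\Ooh(kd\log^k d)$ space and $\Ooh(k\log^k d+|\occ|)$ time per letter, and proved that $\Omega(kd)$ bits are necessary. They formulate the task for both distances, but their algorithm is specific to the first. It obtains sketches of substrings by adding and subtracting sketches of prefixes, and it uses the structure of strings that are periodic up to a few mismatches.

For the edit distance, to our knowledge only the case $d=1$ has been studied. After an algorithm of Starikovskaya~\cite{S17} with $\Ooh(k^8\sqrt n)$ space, Kociumaka, Porat, and Starikovskaya~\cite{KPS21} achieved $\Ooh(k^5)$ space, and Bhattacharya and Kouck\'y~\cite{BK23b} achieved $\Ooh(k^2)$ space and time per letter. Running one copy of the last algorithm for each pattern gives the best previous bound for a dictionary:

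\begin{corollary}[of~\cite{BK23b}]\label{cor:baseline}
Dictionary matching with $k$ edits has a streaming algorithm with $\Ooh(k^2d)$ space and $\Ooh(k^2d)$ time per letter.
\end{corollary}

\subsection{Our results}
We replace the linear dependence of the time on $d$ by a polylogarithmic one, for every fixed $k$. For $1\le k\le\log d$, let
\begin{equation}\label{eq:lambda}
h=\lfloor\log d\rfloor,\qquad \Lambda=\sum_{j=0}^{k}9^j\binom hj\le\left(\frac{9e\log d}{k}\right)^k .
\end{equation}
For any $1\le\tau\le\Lambda$, we solve streaming dictionary matching with $k$ edits in $\Ooh(d\Lambda/\tau)$ space and $\Ooh(\tau^3\Lambda+3^k\tau^2|\occ|)$ time per letter (Theorem~\ref{th:main}). By~\eqref{eq:lambda} we have $3^k\Lambda=\Oh(\log^k d)$, so the two ends of the trade-off are as follows.
\begin{enumerate}
\item With $\Ooh(d\log^k d)$ space, the time is $\Ooh(\log^k d+3^k|\occ|)$. Apart from the factor $3^k$ on the output, these are the bounds of~\cite{GS22} for the Hamming distance.
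\item With $\Ooh(d)$ space, the time is $\Ooh(\log^{4k}d+|\occ|\log^{2k}d)$. This space is optimal up to a polylogarithmic factor for all $k\le\log d$ (Lemma~\ref{lm:space}).
\end{enumerate}
If only one closest pattern is required at each position, the term with $|\occ|$ disappears. In that case, with $\Ooh(d)$ space, the time is $\Ooh(d^{o(1)})$ for all $k=o(\log d)$, and it is $\Ooh(d^{\varepsilon})$ for $k$ up to a small constant times $\log d$. A standard reduction shows that for $k$ a large constant times $\log d$, time $\Ooh(d^{1-\varepsilon})$ after polynomial preprocessing would refute the Strong Exponential Time Hypothesis (Lemma~\ref{lm:time}). We do not improve Corollary~\ref{cor:baseline} for $k>\log d$, and we make no attempt to optimise the polylogarithmic factors.

Our main technical contribution is a reduction from the streaming problem to a static one (Section~\ref{sec:algorithm}). In $\Ooh(d)$ space and $\Ooh(1)$ time per letter, it replaces the patterns and the text by other strings that preserve the relevant distances and that \emph{can} be accessed at arbitrary positions. The reduction needs no case analysis on periodicity. Its first step is a new and short construction of a decomposition of the kind introduced by Bhattacharya and Kouck\'y~\cite{BK23a}, in which a cut, once made, is never revised. For the static problem we use a $k$-errata tree compressed by function inversion (Section~\ref{sec:errata}); this part adapts the approach of~\cite{BBM26} from mismatches to edits.

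\section{Preliminaries}\label{sec:prelim}
We work in the word RAM with words of $\Theta(\log n)$ bits and an integer alphabet of size $n^{\Oh(1)}$. Until Section~\ref{sec:lower} we assume $1\le k\le\log d$. In particular, $k=\Ooh(1)$ and $\Lambda\le10^h\le n^4$.

\subsection{Strings and edit distance}
We write $X[i,j]$ for the fragment $X[i]\cdots X[j]$ of a string $X$, which is empty if $j<i$, and $X^R$ for the reverse of $X$. The edit distance $\ed(X,Y)$ is the least cost of an alignment of $X$ and $Y$. An alignment \emph{matches} some pairs of equal letters, preserving their order, and handles the other letters by insertions, deletions, and substitutions of cost one each. We also define
\[
\ped(X,Y)=\min_{0\le j\le|Y|}\ed(X,Y[1,j]),\qquad \delta(X,Y)=\ped(X^R,Y^R).
\]
These are the distances from $X$ to the closest prefix and the closest suffix of $Y$. If $T$ is the text read so far, our task is to report $\delta(P,T)$ for all patterns $P$ for which it is at most $k$.

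\begin{fact}\label{fct:ed}
For all strings $U,V,X,Y$:
\begin{enumerate}[(a)]
\item $\ed(UXV,UYV)=\ed(X,Y)$ and $\ped(UX,UY)=\ped(X,Y)$.
\item Deleting from $Y$ a letter that does not occur in $X$ does not increase $\ed(X,Y)$.
\item $\ped(X,Y)\le\ped(XV,Y)$.
\item For letters $a\ne b$, we have $\ped(aX,bY)=1+\min\{\ped(X,Y),\ped(X,bY),\ped(aX,Y)\}$.
\end{enumerate}
\end{fact}

The statements about $\ed$ are standard. Those about $\ped$ follow by restricting an alignment in (c), and by minimising the usual recurrence for $\ed$ over prefixes in (a) and (d).

We write $x\equiv_k y$ if $\min\{x,k+1\}=\min\{y,k+1\}$. The \emph{separator} is the string $\#=\#_0\#_1\cdots\#_k$ of $k+1$ distinct new letters. The next lemma, which holds for every $k$, says that separators force a cheap alignment to proceed piece by piece.

\begin{lemma}\label{lm:separators}
Let $A=A_0\#A_1\#\cdots\#A_m$ and $B=B_0\#B_1\#\cdots\#B_\ell$, where the $A_i$ and $B_i$ contain no letter of the separator. If $m>\ell$, then $\ped(A,B)>k$. Otherwise,
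\[
\ped(A,B)\equiv_k\sum_{i=0}^{m-1}\ed(A_i,B_i)+\ped(A_m,B_m).
\]
\end{lemma}
\begin{proof}
For $m\le\ell$, the right-hand side is clearly an upper bound on $\ped(A,B)$. It remains to show that if $A$ can be aligned with a prefix of $B$ at cost $c\le k$, then $m\le\ell$ and the right-hand side is at most $c$.

In each separator of $A$ at least one letter is matched; choose one. Suppose that the letter chosen in the $i$-th separator is matched into the $i'$-th separator of $B$. The numbers of separator letters that precede this pair in $A$ and in $B$ differ by $(k+1)|i-i'|$. An edit changes such a number by at most one, so $i=i'$. In particular, $m\le\ell$.

Cut the alignment at the chosen pairs. For $i<m$, the $i$-th piece aligns $UA_iV$ with $UB_iV$ for some $U,V$, so it costs at least $\ed(A_i,B_i)$. By Fact~\ref{fct:ed}(a), the last piece costs at least $\ped(A_m,B_mB')$, where $B'$ is empty or starts with $\#$. This value is at most $k$, so the prefix that attains it does not contain the whole separator. The letters it takes from $B'$ are therefore absent from $A_m$, and by Fact~\ref{fct:ed}(b) the value is at least $\ped(A_m,B_m)$.
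\end{proof}

\subsection{Fingerprints and compressed strings}\label{sec:fingerprints}
For a prime $p=n^{\Theta(1)}$ and a uniformly random $r\in[0,p-1]$, the Karp--Rabin fingerprint~\cite{KR87} of $X$ is $\varphi(X)=\sum_iX[i]\,r^{|X|-i}\bmod p$. Two distinct strings of length $\ell$ have equal fingerprints with probability at most $\ell/p$. Given the lengths, any two of $\varphi(X)$, $\varphi(Y)$, $\varphi(XY)$ determine the third in $\Ooh(1)$ time.

\begin{definition}
A string of length $n^{\Oh(1)}$ is \emph{accessible} if we hold a representation that returns its length, any of its letters, and the fingerprint of any of its prefixes in $\Ooh(1)$ time.
\end{definition}

A concatenation of $\Ooh(1)$ fragments of accessible strings is accessible, and takes $\Ooh(1)$ additional space. We nest this construction only to constant depth. In particular, a string obtained from an accessible one by at most $k$ edits is kept as a flat list of $\Oh(k)$ fragments and letters.

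The longest common prefix of two fragments of accessible strings can be found in $\Ooh(1)$ time by binary search on fingerprints. The algorithm of Landau and Vishkin needs $\Oh(k^2)$ such queries, which gives:

\begin{fact}[\cite{LV89}]\label{fct:LV}
For accessible $X,Y$, the values $\min\{k+1,\ed(X,Y)\}$ and $\min\{k+1,\ped(X,Y)\}$ can be computed in $\Ooh(1)$ time.
\end{fact}

The fingerprint used for these comparisons is drawn independently of all our other random choices. A run of our algorithm with exact comparisons makes $n^{\Oh(1)}$ of them, so for large enough $p$, with high probability none is affected by a collision. From now on we treat them as exact.

The \emph{LZ77 factorisation} cuts a string into \emph{phrases} from left to right. Each phrase is the shortest prefix of the remaining part that has no occurrence starting further to the left. If there is no such prefix, the remaining part is the last phrase, and we call it \emph{incomplete}. A phrase is encoded by its length, its last letter, and the leftmost occurrence of the phrase without that letter. A \emph{straight-line program} (SLP) is a context-free grammar that generates a single string.

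\begin{fact}[\cite{Rytter03,Lifshits07,Jez15}]\label{fct:SLP}
Given the LZ77 factorisation of a string of length at most $n$ with $z$ phrases, an SLP for any fragment of the string can be built in time polynomial in $z$ and $\log n$. Given SLPs for two strings, the leftmost occurrence of one in the other can be found in time polynomial in the sizes of the SLPs. Both algorithms are deterministic.
\end{fact}

(The construction of~\cite{Rytter03} assumes that no phrase overlaps its source. A phrase that does is periodic, and can first be split into $\Oh(\log n)$ pieces of doubling lengths that do not.) A string with an SLP of size $\Ooh(1)$ is accessible, since we can compute the length and the fingerprint of every nonterminal. So is its reverse.

\section{The $k$-errata tree for edits}\label{sec:errata}
In this section we solve the static problem to which the streaming problem will be reduced.

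\begin{theorem}\label{th:errata}
Let $X_1,\dots,X_{d'}$ be accessible strings, where $d'\le d$, and let $1\le\tau\le\Lambda$ be an integer. There is a data structure with $\Ooh(d'\Lambda/\tau)$ additional space that, given an accessible string $Q$, reports all $i$ with $\ped(X_i,Q)\le k$ and their distances. If there are $s$ such indices, it takes $\Ooh(\tau^3\Lambda+3^k\tau^2s)$ time. It can also report just one of them with the smallest distance, or that there is none, in $\Ooh(\tau^3\Lambda)$ time.
\end{theorem}

The recursion behind the theorem is that of Cole et al.~\cite{CGL04}. Following Bibbens et al.~\cite{BBM26}, we organise it around pivots, stop it at sets of size $\tau$, and recover these sets by function inversion instead of storing them.

\subsection{Reminder: function inversion}
We need a form of the trade-off of Hellman~\cite{Hellman80} and Fiat and Naor~\cite{FN99} that lists all preimages; see~\cite{BBM26,DGYZ26}. For completeness we include a proof. It uses Oechslin's rainbow tables~\cite{Oechslin03} with pairwise independent functions, as in~\cite{NS26}.

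\begin{lemma}\label{lm:inversion}
Let $N=n^{\Oh(1)}$, and let $f$ be a partial function from $[1,N]$ to $[1,n^{\Oh(1)}]$ that can be evaluated in $\Ooh(1)$ time and takes each value at most $\tau$ times. With $\Ooh(N/\tau+\tau^2)$ additional space, $f^{-1}(y)$ can be listed for any $y$ in $\Ooh(\tau^3)$ time.
\end{lemma}
\begin{proof}
Increase $N$ to the smallest power of two that is at least $\max\{N,8\tau^2\}$, and make $f$ total by using distinct new values. A \emph{table} consists of functions $g_1,\dots,g_\tau$ into $[1,N]$, drawn independently from a pairwise independent family, and of $r=\lceil N/(8\tau^2)\rceil$ \emph{walks}. A walk starts at an independent uniform point $x_1$ and continues by $x_{j+1}=g_j(f(x_j))$ up to its end $x_{\tau+1}$. We store the functions, and the start and end of every walk whose end is not shared with another walk.

Given $y$, for each $j\le\tau$ we continue from $g_j(y)$, regarded as $x_{j+1}$, to an end. If this end is stored, we recompute its walk from the start and report $x_j$ if $f(x_j)=y$. This takes $\Ooh(\tau^2)$ time. It finds every preimage that is \emph{covered}, that is, is among the first $\tau$ points of a stored walk.

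A walk is a sequence of independent uniform points. Two walks are distributed as two independent such sequences up to the first index at which their values of $f$ agree, after which the second copies the first. Fix a point $x$, a walk, and $j\le\tau$, and condition on $x_j=x$, which has probability $1/N$. Another given walk merges with this one, has the same end, or visits $x$ among its first $\tau$ points with probability at most $(\tau^2+1+\tau)/N\le3\tau^2/N$. The fixed walk has $x$ at another index up to $\tau$ with probability at most $\tau/N\le1/8$. Hence, with conditional probability at least $1-3/8-1/8$, the walk is stored and this is the only visit to $x$ at indices up to $\tau$. These events are disjoint for different choices of the walk and of $j$. Thus $x$ is covered with probability at least $r\tau/(2N)\ge1/(16\tau)$.

It follows that $16\tau\lceil\ln 2N\rceil$ independent tables cover all points with probability at least $1/2$. We redraw them until they do. Each table takes $\Oh(r+\tau)$ words.
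\end{proof}

\subsection{Small-space implementation of the $k$-errata tree}
We now prove Theorem~\ref{th:errata}. If $d'\le\tau^2$, we apply Fact~\ref{fct:LV} to every $X_i$, so assume $d'>\tau^2$.

If $X=UaX'$ and $Z=UbZ'$ for letters $a\ne b$, we say that $X$ \emph{deviates} from $Z$. The three \emph{corrections} of $X$ towards $Z$ are then $UbX'$, $UX'$, and $UbaX'$. If instead $X=ZaX'$, we write $X^-=ZX'$.

\paragraph{Data structure.}
Each node of the tree has a \emph{level} $j\le k$ and a set $S$ of \emph{items}. An item is a string obtained from some $X_i$ by $j$ edits, labelled with $i$. The labels within a node are distinct. The root has level $0$ and items $X_1,\dots,X_{d'}$.

If $|S|\le\tau$, the node is a leaf and $S$ is called a \emph{bucket}. Otherwise, the \emph{pivot} $Z$ is the longest string that is a prefix of more than half of the items. We partition $S$ into a chain and four groups:
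\begin{itemize}
\item The \emph{chain} consists of the items that are prefixes of $Z$. We sort it by length, breaking ties by label, and cut it into buckets of $\tau$ consecutive items, the last of which may be smaller.
\item The group $S_0$ consists of the items that deviate from $Z$.
\item Every other item has the form $ZaX'$. Let $c$ be a median of these letters $a$, or any letter if there are none. The groups $S_<$, $S_=$, $S_>$ consist of the items with $a<c$, $a=c$, $a>c$.
\end{itemize}
Each group becomes a \emph{plain} child of level $j$. If $j<k$, there are also six \emph{edited} children of level $j+1$. Three of them result from applying the first, second, or third correction towards $Z$ to all items of $S_0$. The other three are the sets $G^-=\{X^-:X\in G\}$ for $G\in\{S_<,S_=,S_>\}$. Empty children are omitted.

Every group has at most $|S|/2$ items. For $S_0$ this holds because most items start with $Z$, for $S_=$ because $Z$ is maximal, and for $S_<$ and $S_>$ by the choice of $c$. So the tree has depth at most $h$.

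An item outside the chain is passed to one plain child and at most three edited children. We record these options by the symbols $0$ and $1,2,3$. A \emph{route} is a word in $\{0,1,2,3\}^h$ with at most $k$ non-zero symbols; there are $\sum_{j\le k}3^j\binom hj\le\Lambda$ routes. An item and its node are determined by the label, the depth, and a route, so all nodes together have at most $(h+1)d'\Lambda$ items. Every internal node has more than $\tau$ items and at most ten children. Therefore there are $\Ooh(d'\Lambda/\tau)$ nodes and buckets.

We number the buckets and do not store their items. An internal node stores $c$, the pointers to its children, the length and label of the first item of each of its buckets, and $Z$. The pivot is a prefix of an item, so it takes $\Oh(k)$ words.

Given a label $i$ and a route, we can follow $X_i$ down the tree in $\Ooh(1)$ time. At each internal node we compare the current item with the pivot. If it is in the chain, we find its bucket by binary search, and otherwise we take the option given by the next symbol of the route. Let $f$ map the pair to the number of the bucket reached. We leave $f$ undefined if an option does not exist or if an unused symbol of the route is non-zero. The preimages of a bucket then correspond bijectively to its items. We identify routes with their lexicographic ranks, which can be decoded in $\Ooh(1)$ time using binomial coefficients. Lemma~\ref{lm:inversion} now lists the items of any bucket in $\Ooh(\tau^3)$ time. As $\tau^2<d'$, the total space is $\Ooh(d'\Lambda/\tau)$.

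\paragraph{Queries.}
We pad $Q$ with copies of a new letter until it is at least $2k+1$ letters longer than every $X_i$. By Fact~\ref{fct:ed}(b) this changes no distance. After at most $k$ edits the query is still longer than every pivot, so at each internal node it falls into one of the four groups by the same rule as the items.

The procedure $\search(v,Q,\mu)$, where $\mu$ plus the level of $v$ is at most $k$, reports the labels of the items $X$ of $v$ with $\ped(X,Q)\le\mu$. We start at the root with $\mu=k$. At a leaf, we list the bucket and test its items by Fact~\ref{fct:LV}. At an internal node, we list and test the buckets of the chain in order, and stop after the first bucket in which some item fails. By Fact~\ref{fct:ed}(c), all later items fail as well. Next, we call $\search$ with the same $Q$ and $\mu$ on the plain child for the group of $Q$. Finally, if $\mu\ge1$, we make three calls with parameter $\mu-1$ for each of the other groups $G$:
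\begin{enumerate}
\item If $Q$ deviates from $Z$, we search $G$ with each of the three corrections of $Q$ towards $Z$.
\item If $Q$ starts with $Z$ and $G=S_0$, we search each of the three corrected copies of $S_0$ with $Q$.
\item If $Q$ starts with $Z$ and $G\ne S_0$, we search $G^-$ with $Q^-$, $G^-$ with $Q$, and $G$ with $Q^-$.
\end{enumerate}

To see that this is correct, let $X\in G$. The first mismatch between $X$ and $Q$ is at the position where $Q$ deviates from $Z$ in the first case, where $X$ deviates from $Z$ in the second, and at position $|Z|+1$ in the third. Write $X=UaX'$ and $Q=UbQ'$ with $a\ne b$. In each case, by Fact~\ref{fct:ed}(a), the distances that the three calls consider for this item are $\ped(X',Q')$, $\ped(X',bQ')$, and $\ped(aX',Q')$, in some order. By Fact~\ref{fct:ed}(d), their minimum is $\ped(X,Q)-1$. By induction on the height of $v$, the procedure reports exactly the required labels, each at most $3^\mu$ times.

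A call makes at most one call with the same $\mu$ and at most nine with $\mu-1$, all on children. Hence there are at most $\Lambda$ calls at each depth. A call that itself reports $s'$ labels lists at most $1+s'/\tau$ buckets. In total we list at most $(h+1)\Lambda+3^ks/\tau$ buckets, which gives the claimed time. We remove duplicates with a search tree and compute the distances by Fact~\ref{fct:LV}.

To find just one closest string, we list only the first bucket of each chain. By Fact~\ref{fct:ed}(c), this variant of $\search$ still reports some label whenever the full one does. We run it for $\mu=0,1,\dots,k$ and stop at the first success. This completes the proof of Theorem~\ref{th:errata}.

\section{Algorithm}\label{sec:algorithm}
This section proves our main result.

\begin{theorem}\label{th:main}
Let $1\le k\le\log d$, let $\Lambda$ be as in~\eqref{eq:lambda}, and let $1\le\tau\le\Lambda$ be an integer. Dictionary matching with $k$ edits has a randomised streaming algorithm with $\Ooh(d\Lambda/\tau)$ space and $\Ooh(\tau^3\Lambda+3^k\tau^2|\occ|)$ time per letter. If only one closest pattern of $\occ$ is required, the time is $\Ooh(\tau^3\Lambda)$. With high probability, the answer is correct and the time bound holds at every position of the text.
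\end{theorem}

From now on, $T$ denotes the text read so far.

\subsection{Outline of the algorithm}
We cut the patterns and the text into blocks, each of which can be described in $\Ooh(1)$ bits. With constant probability, a given occurrence aligns the blocks of the pattern with the last blocks of the text, one to one (Section~\ref{sec:blocks}). The two block sequences then have at most $k+1$ mismatches.

It is not enough to run an algorithm for mismatches on the block sequences and verify its output. Two different blocks can be at any edit distance, so all $d$ patterns may pass this filter although none of them occurs. The search has to look inside the blocks. However, we can afford to remember only $\Ooh(1)$ blocks per pattern, and we do not know in advance where the edits will be.

We therefore partition the patterns into \emph{clusters} (Section~\ref{sec:clusters}). Every member of a cluster differs from its \emph{centre} in $\Ooh(1)$ blocks. At each position only $\Oh(\log d)$ clusters matter, and for each of them we can recover the blocks in which the relevant part of the text differs from the centre (Section~\ref{sec:ondemand}). We remember a block of the centre only if some member differs from it or ends at it. Any other block contributes the same amount to the distance of every member long enough to reach it, so its content is not needed. Erasing these blocks gives accessible strings, to which Theorem~\ref{th:errata} applies (Section~\ref{sec:kernels}).

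We fix an even integer $\lambda=\Theta(\log n)$ with a sufficiently large constant factor.

\subsection{Tools}
\subsubsection{Tool: Block decomposition}\label{sec:blocks}
Bhattacharya and Kouck\'y~\cite{BK23a,BK23b} obtain blocks with small descriptions by alternating locally consistent parsing with random splitting. We instead use content-defined chunking (see e.g.~\cite{MCM01}) at all scales simultaneously.

A \emph{window} is a fragment whose length is a power of two. Let $\beta$ be the smallest power of two that is at least $8(2k+1)(\log n+1)$. Draw a fresh Karp--Rabin fingerprint $\psi$, and a $\lambda$-wise independent hash function $H$ with values uniform in $[0,M-1]$, where $M=n^{\Oh(1)}$ is a power of two and $M\ge\beta n$. A window $W$ is \emph{marked} if $\beta|W|$ divides $H(|W|,\psi(W))$. Thus being marked depends only on the content of $W$, and has probability $1/(\beta|W|)$.

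\begin{definition}[Blocks]
Read a string $X$ from left to right, appending each letter to an initially empty \emph{open block}. Whenever a suffix of the open block is a marked window, \emph{close} the block and start a new, empty one. The last position of a closed block is a \emph{cut}. We let $m(X)$ be the number of cuts and number the blocks from the right:
\[
X=X_{m(X)}\cdots X_1X_0,
\]
where $X_0$ is the final open block. The \emph{block sequence} of $X$ is $\bar X=(X_1,X_2,\dots,X_{m(X)})$.
\end{definition}

In this section, subscripts on a pattern or on the text always refer to blocks. Note that the cut following a cut $c$ is the smallest right endpoint of a marked window that starts after $c$. The same holds for the first cut, with $c=0$.

\begin{lemma}\label{lm:compressible}
With high probability, every block of the patterns and of the text has $\Oh(\lambda\beta\log n)=\Ooh(1)$ LZ77 phrases. In that case, the factorisation of $T_0$ can be maintained, and the cuts detected, in $\Ooh(1)$ space and time per letter.
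\end{lemma}
\begin{proof}
With high probability, $\psi$ separates all distinct windows of equal length in the input. Fix such a $\psi$. Suppose that a fragment of the input contains at least $4\lambda\beta\ell$ distinct windows of some length $\ell$. The number of marked ones among them is a sum of $\lambda$-wise independent indicators with mean $\nu\ge4\lambda$. By the tail bound of Bellare and Rompel~\cite{BR94}, it is zero with probability at most $8((\lambda\nu+\lambda^2)/\nu^2)^{\lambda/2}\le8\cdot2^{-\lambda/2}$. There are at most $(d+1)n^2$ fragments. So with high probability, every fragment $Y$ without a marked window has fewer than $4\lambda\beta\ell$ distinct windows of each length $\ell$.

We deduce that such a $Y$ has few phrases, by a counting argument in the spirit of Raskhodnikova et al.~\cite{RRRS13}. Let $z_j$ be the number of complete phrases of $Y$ with length in $[2^j,2^{j+1})$. Consider one of them other than the first three and the last, and let $b$ be its last position. The windows of length $2^{j+2}$ that end at $b,b+1,\dots,b+2^j-1$ lie within $Y$ and contain the phrase. Since the phrase has no earlier occurrence in $Y$, neither do they. Different phrases in this length range give different endpoints, so all these windows are distinct strings. Therefore $(z_j-4)2^j<4\lambda\beta2^{j+2}$, and $\sum_jz_j=\Oh(\lambda\beta\log n)$. A block without its last letter contains no marked window, which proves the first claim.

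When a letter arrives, we build an SLP for the open block and append the letter. By Fact~\ref{fct:SLP}, we can test whether the last phrase was complete and compute the encoding of the extended or new last phrase. We then use the SLP to compute $\psi$ on the $\Oh(\log n)$ suffixes that are windows, and test whether one of them is marked.
\end{proof}

We identify a block with its \emph{code}, which is its LZ77 factorisation padded to a fixed number $w=\Ooh(1)$ of bits. Two blocks are equal exactly when their codes are. If $m=m(P)\le m(T)$, we define the \emph{block distance}
\[
\Delta(P,T)=\sum_{i=0}^{m-1}\ed(P_i,T_i)+\delta(P_m,T_m).
\]
If $m(P)>m(T)$, we set $\Delta(P,T)=\infty$.

\begin{lemma}\label{lm:alignment}
We always have $\Delta(P,T)\ge\delta(P,T)$. For fixed $P$ and $T$ with $\delta(P,T)\le k$, equality holds with probability at least $3/4$.
\end{lemma}
\begin{proof}
Concatenating the alignments of the blocks gives an alignment of $P$ with a suffix of $T$, which proves the inequality.

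Now fix an alignment of cost $\delta(P,T)\le k$ between $P$ and a suffix $T[s+1,|T|]$. Its matched pairs form at most $k+1$ maximal \emph{segments}, each consisting of a fragment of $P$ and an equal fragment of $T$. Call a position of $P$ or of $T[s+1,|T|]$ \emph{special} if it is unmatched or is the first position of a segment. There are at most $2(2k+1)$ special positions. Each lies in at most $\ell$ windows of length $\ell$, so it lies in a marked window with probability at most $(\log n+1)/\beta$. Hence, with probability at least $3/4$, no marked window of $P$ or $T$ contains a special position. Assume that this is the case.

Consider a marked window of $P$, or a marked window of $T$ that ends after $s$. Its last position is matched, and it does not contain the first position of that segment. It therefore lies inside the segment. Consequently, the alignment gives a bijection between the marked windows of $P$ and the marked windows of $T$ that end after $s$, and this bijection preserves the order of all endpoints.

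Let $c$ be the last cut of $T$ with $c\le s$, or $0$ if there is none. A marked window that starts after $c$ must end after $s$, as otherwise there would be another cut in $(c,s]$. Conversely, a marked window that ends after $s$ lies in a segment and so starts after $c$. Thus the marked windows of $T$ that start after $c$ are exactly the images of the marked windows of $P$. By induction along the cuts, the cuts of $T$ after $c$ are exactly the positions matched with the cuts of $P$.

Splitting the alignment after these matched pairs aligns $P_i$ with $T_i$ for $i<m(P)$, and $P_{m(P)}$ with a suffix of $T_{m(P)}$. Hence $\Delta(P,T)\le\delta(P,T)$.
\end{proof}

\subsubsection{Tool: On-demand comparison of block sequences}\label{sec:ondemand}
We next compare block sequences with prefixes of $\bar T$. We split the sequences into residue classes, as in~\cite{PP09,CFPSS16,GS22}, and use exact dictionary matching on the classes.

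\begin{theorem}[Golan and Porat~\cite{GP17}]\label{th:exact}
For a dictionary of $D$ binary strings of length at most $n$, there is a streaming algorithm with $\Ooh(D)$ space and $\Ooh(1)$ worst-case time per letter that, with high probability, reports at each position the longest string of the dictionary that is a suffix of the stream.
\end{theorem}

Let $K=8(k+1)\lambda$, and let $\Pi$ be the set of the first $2K\lceil\log n\rceil$ primes, all of which are $\Ooh(1)$. Two distinct positions in $[1,n]$ are congruent modulo at most $\log n$ primes, which gives:

\begin{observation}\label{obs:alone}
In a set of at most $K+1$ positions from $[1,n]$, every position is alone in its residue class modulo $p$ for at least half of the primes $p\in\Pi$.
\end{observation}

A \emph{class} is a residue class modulo $\mathrm{lcm}(p,p')$ for some $p,p'\in\Pi$, possibly equal. A \emph{test} is a pair $(R,g)$, where $R$ is a class and $g$ maps a code $x\in\{0,1\}^w$ to the bit $x_ax_b$ for some $a,b\in[1,w]$, again possibly equal. There are $\Ooh(1)$ tests. The \emph{projection} of a block sequence $Y$ on $(R,g)$ is the binary string of the values $g(Y[i])$ for $i\in R\cap[1,|Y|]$, in increasing order of $i$.

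Let $\mathcal Y$ contain, for each pattern $P$ and each $j\ge0$, the prefix of $\bar P$ of length $2^j\lfloor m(P)/2^j\rfloor$. This set has $\Oh(d\log n)$ elements, among them every $\bar P$ and the empty sequence. Let $\mathcal S$ be the set of all projections of the elements of $\mathcal Y$. We give the $\Ooh(d)$ strings of $\mathcal S$ distinct integer \emph{names}, and with each $Y\in\mathcal Y$ we store its length and the names of its projections.

\begin{lemma}\label{lm:names}
With $\Ooh(d)$ space and $\Ooh(1)$ time per letter of the text, we can answer the following query in $\Ooh(1)$ time. Given a test and $\ell\le m(T)$, return the name of the projection of $\bar T[1,\ell]$, or report that it is not in $\mathcal S$. With high probability, all answers are correct.
\end{lemma}
\begin{proof}
For each modulus $q$ and each function $g$ we maintain $q$ binary streams. When the $t$-th block of the text is closed, we append its value under $g$ to stream number $t\bmod q$. On every stream we run Theorem~\ref{th:exact} for the reverses of the non-empty strings in $\mathcal S$.

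The block $T_i$ was the $(m(T)+1-i)$-th to be closed. So if $R$ is the class of $\rho$ modulo $q$, the projection of $\bar T$ on $(R,g)$ is the reverse of stream number $(m(T)+1-\rho)\bmod q$. We therefore know the longest string of $\mathcal S$ that is a prefix of this projection. The other such strings are its ancestors in the tree formed by $\mathcal S$ under the prefix relation. We store the lengths of the strings and pointers to their $2^j$-th ancestors, and search for the ancestor of length $|R\cap[1,\ell]|$.
\end{proof}

\begin{lemma}\label{lm:recover}
Let $P$ be a pattern with $m(P)\le m(T)$ such that $P_i\ne T_i$ for at most $K$ indices $i\in[1,m(P)]$. In $\Ooh(1)$ time we can list these indices, each with the unordered pair $\{P_i,T_i\}$.
\end{lemma}
\begin{proof}
Call these indices mismatches. By Lemma~\ref{lm:names}, we can compare the projections of $\bar P$ and $\bar T[1,m(P)]$ on all tests. The functions $g$ include every single bit of the code, so we learn which classes contain a mismatch.

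Let $R$ be a class modulo $p\in\Pi$. Any two positions are separated by some prime in $\Pi$. Hence $R$ contains exactly one mismatch if and only if, for every $p'\in\Pi$, exactly one of its subclasses modulo $\mathrm{lcm}(p,p')$ contains a mismatch. In that case we know the mismatch $i$ modulo every prime of $\Pi$, and recover it by the Chinese remainder theorem. By Observation~\ref{obs:alone}, every mismatch is found in this way.

The tests on $R$ then tell us, for every $g$, whether $g(P_i)=g(T_i)$. In particular, we know the bits in which the two codes differ. Choose such a bit $a$, and call the codes $x$ and $y$ so that $x_a=1$ and $y_a=0$. For every $b$, we have $x_ax_b\ne y_ay_b$ if and only if $x_b=1$. This determines $x$, and hence $y$.
\end{proof}

The lemma does not say which block of the pair comes from the text. We will need to know this only at indices where the block of the pattern is stored.

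\subsection{Clustering the patterns}\label{sec:clusters}
We use the coordinate sampling of Indyk and Motwani~\cite{IM98}, with a sample made of residue classes so that Lemma~\ref{lm:names} applies to it. For every $p\in\Pi$, \emph{select} each class modulo $p$ independently with probability $\gamma=1/(4(k+1)|\Pi|)$. The \emph{mask} is the union of the selected classes. The \emph{masked version} of a block sequence has all blocks at indices outside the mask replaced by a dummy symbol. We write $Y\preceq Y'$ if the masked version of $Y$ is a prefix of that of $Y'$.

\begin{lemma}\label{lm:mask}
Fix the block decomposition.
\begin{enumerate}[(a)]
\item For fixed $P$ and $T$ with $\Delta(P,T)\le k$, we have $\bar P\preceq\bar T$ with probability at least $3/4$.
\item With high probability, the following holds for every pattern $P$ and every $X$ that is a pattern or a prefix of the text: if $\bar P\preceq\bar X$, then $P_i\ne X_i$ for at most $K$ indices $i\in[1,m(P)]$.
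\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $P_i\ne T_i$ for at most $k$ indices $i<m(P)$, and possibly for $i=m(P)$. Each index is in the mask with probability at most $\gamma|\Pi|=1/(4(k+1))$, and the claim follows by the union bound.

For (b), by Observation~\ref{obs:alone} any $K+1$ indices meet at least $K|\Pi|/2$ distinct classes with prime moduli. They all avoid the mask with probability at most $\exp(-\gamma K|\Pi|/2)=e^{-\lambda}$. There are $\Oh(n^2)$ pairs $(P,X)$.
\end{proof}

Consider the forest whose nodes are the distinct masked versions of the sequences $\bar P$, and in which the parent of a node is its longest proper prefix that is also a node. Each pattern belongs to one node. We decompose the forest into heavy paths~\cite{ST83}, by joining each node to a child with the largest subtree. A path from a root to any node then meets $\Oh(\log d)$ heavy paths, each in an initial part.

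\begin{definition}
A \emph{cluster} is the set of patterns that belong to the nodes of one heavy path. Its \emph{centre} is a fixed pattern at the lowest node of the path. A cluster is \emph{active} if it has a member $P$ with $\bar P\preceq\bar T$. The \emph{witness} of an active cluster is such a member with the largest $m(P)$, with ties broken in a fixed way.
\end{definition}

Every member $P$ of a cluster with centre $C$ satisfies $\bar P\preceq\bar C$. By Lemma~\ref{lm:mask}(b), it differs from $C$ in at most $K$ of its closed blocks.

\begin{lemma}\label{lm:active}
At any position of the text there are $\Oh(\log d)$ active clusters. With $\Ooh(d)$ space, they and their witnesses can be found in $\Ooh(1)$ time.
\end{lemma}
\begin{proof}
The nodes of the patterns with $\bar P\preceq\bar T$ form a possibly empty path that starts at a root. This gives the first claim. Given the lowest node of this path, we obtain the clusters and the witnesses by moving up from one heavy path to the next.

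We find this node by binary search on prefix lengths, as in~\cite{WVTP97}. The \emph{signature} of $Y\in\mathcal Y$ consists of its length and the names of its projections on all tests whose class is selected. We keep the signatures in a sorted table. For $\ell\le m(T)$, a sequence $Y\in\mathcal Y$ of length $\ell$ satisfies $Y\preceq\bar T$ exactly when $Y$ and $\bar T[1,\ell]$ have equal projections on these tests. So by Lemma~\ref{lm:names}, we can find such a $Y$, if there is one, in $\Ooh(1)$ time.

Start with $\ell=0$ and the empty sequence $Y$. For $j=\lfloor\log n\rfloor,\dots,0$, look for $Y'\in\mathcal Y$ of length $\ell+2^j$ with $Y'\preceq\bar T$. If it exists, replace $Y$ by $Y'$ and $\ell$ by $\ell+2^j$.

Let $P$ be a pattern with $\bar P\preceq\bar T$, and let $m=m(P)$. We claim that $\ell\ge2^j\lfloor m/2^j\rfloor$ after step $j$. By induction, before this step $\ell$ is a multiple of $2^{j+1}$ that is at least $2^{j+1}\lfloor m/2^{j+1}\rfloor$. If it is strictly larger, then $\ell>m$. If it is equal and bit $j$ of $m$ is zero, there is nothing to prove. Otherwise $\mathcal Y$ contains the prefix of $\bar P$ of length $\ell+2^j$, and the step succeeds. This proves the claim.

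At the end, $Y\preceq\bar T$ and $|Y|\ge m(P)$ for all such $P$. Hence a pattern satisfies $\bar P\preceq\bar T$ if and only if it satisfies $\bar P\preceq Y$. The required node thus depends only on $Y$, and we store it with the signature.
\end{proof}

\subsection{Searching a cluster}\label{sec:kernels}
Fix a cluster $\mathcal C$ with centre $C$, and define its set of \emph{stored indices}
\[
J=\{0\}\;\cup\;\{m(P):P\in\mathcal C\}\;\cup\;\{i:\ 1\le i\le m(P)\text{ and }P_i\ne C_i\text{ for some }P\in\mathcal C\}.
\]
We have $|J|\le1+(K+1)|\mathcal C|$. We store $C_i$ for all $i\in J$. For each member $P$, we store $m(P)$, the block $P_0$, and the at most $K$ closed blocks $P_i\ne C_i$ with their indices. This takes $\Ooh(|\mathcal C|)$ space and determines $P_i$ for every member $P$ and every $i\in J$ with $i\le m(P)$.

We now erase all other blocks. (Erasing the common parts of two close strings is also the idea behind the greedy encoding of~\cite{KPS21}. Here it is done for a whole cluster, before the text is known.) Let $\diamond$ be a new letter.

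\begin{definition}[Kernels]
The \emph{kernel} of $P\in\mathcal C$ is $\hat P=\hat P_0\#\hat P_1\#\cdots\#\hat P_{m(P)}$, where $\hat P_i=(P_i)^R$ for $i\in J$, and $\hat P_i$ is empty for $i\notin J$. If $\mathcal C$ is active with witness $W$, let $\ell=m(W)$. The kernel of the text is then $\hat T=\hat T_0\#\hat T_1\#\cdots\#\hat T_\ell$, where
\[
\hat T_i=\begin{cases}(T_i)^R&\text{if }i\in J,\\ \diamond^{\min\{k+1,\,\ed(C_i,T_i)\}}&\text{if }i\notin J.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lm:kernel}
Let $\mathcal C$ be active and $P\in\mathcal C$. If $\bar P\preceq\bar T$, then $\ped(\hat P,\hat T)\equiv_k\Delta(P,T)$. Otherwise, $\ped(\hat P,\hat T)>k$.
\end{lemma}
\begin{proof}
Let $m=m(P)$. The nodes of the cluster lie on one path, so $\bar P\preceq\bar T$ holds exactly when $m\le\ell$. If $m>\ell$, the claim follows from Lemma~\ref{lm:separators}. If $m\le\ell$, that lemma gives
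\[
\ped(\hat P,\hat T)\equiv_k\sum_{i=0}^{m-1}\ed(\hat P_i,\hat T_i)+\ped(\hat P_m,\hat T_m).
\]
For $i\in J$, the $i$-th term of the sum is $\ed(P_i,T_i)$. For $i\notin J$ we have $P_i=C_i$, so the term is $|\hat T_i|=\min\{k+1,\ed(P_i,T_i)\}$. Finally, $m\in J$, so the last term is $\delta(P_m,T_m)$.
\end{proof}

\begin{lemma}\label{lm:accessible}
The kernels of all members of $\mathcal C$ can be made accessible in $\Ooh(|\mathcal C|)$ space. If $\mathcal C$ is active, then given its witness we can make $\hat T$ accessible in $\Ooh(1)$ time.
\end{lemma}
\begin{proof}
The string $\hat C$ is a concatenation of $\Oh(|J|)$ pieces. Each piece is a reversed stored block or a power of $\#$, and so has an SLP of size $\Ooh(1)$. We store the length and the fingerprint of every prefix of $\hat C$ that ends with a whole piece. Binary search over the pieces then makes $\hat C$ accessible. It also locates any $\hat C_i$, which is preceded by $(k+1)i+\sum_{j\in J,\,j<i}|C_j|$ letters.

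The kernel of a member is obtained from a prefix of $\hat C$ by replacing at most $K+1$ of the strings $\hat C_i$ with reversed stored blocks. It is therefore accessible with $\Ooh(1)$ further space.

For the text, $\bar W\preceq\bar T$, so by Lemma~\ref{lm:mask}(b) we can apply Lemma~\ref{lm:recover} to $W$. We have $\hat T_i=\hat W_i$ for every $i\in[1,\ell]$ that is not listed. Indeed, $T_i=W_i$ for such $i$, and if $i\notin J$ then also $W_i=C_i$, so that both strings are empty. The string $\hat T_0$ is the reverse of the open block, which we maintain. For a listed index $i$ we know the pair $\{W_i,T_i\}$, and there are two cases.
\begin{enumerate}
\item If $i\in J$, then $W_i$ is stored, and $T_i$ is the other element of the pair.
\item If $i\notin J$, then the pair is $\{C_i,T_i\}$. The edit distance is symmetric, so Fact~\ref{fct:LV} gives $\min\{k+1,\ed(C_i,T_i)\}$ without our knowing which block is which.
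\end{enumerate}
Thus $\hat T$ is obtained from a prefix of $\hat C$ by replacing at most $2K+1$ of the strings $\hat C_i$ with known accessible strings.
\end{proof}

\subsection{Wrapping up}
\begin{proof}[Proof of Theorem~\ref{th:main}]
We first describe one \emph{copy} of the algorithm. During preprocessing, it draws the marks and the mask, and builds the structures of Lemmas~\ref{lm:names}, \ref{lm:active}, and~\ref{lm:accessible}. For each cluster, it builds the structure of Theorem~\ref{th:errata} on the kernels of the members. The clusters partition the dictionary and $\tau\le\Lambda$, so the space is $\Ooh(d\Lambda/\tau)$.

When a letter arrives, the copy performs three steps.
\begin{enumerate}
\item It updates the open block (Lemma~\ref{lm:compressible}). If the block closes, it passes the code to the structure of Lemma~\ref{lm:names}.
\item It finds the active clusters and their witnesses (Lemma~\ref{lm:active}).
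\item For each active cluster, it builds $\hat T$ (Lemma~\ref{lm:accessible}) and uses it as a query to the tree of the cluster.
\end{enumerate}

Call the copy \emph{sound} if the high-probability events of Section~\ref{sec:fingerprints} and of Lemmas~\ref{lm:compressible}, \ref{lm:names}, and~\ref{lm:mask}(b) all hold. A copy that would exceed its space bound is stopped, and this never happens to a sound copy. By Lemma~\ref{lm:kernel}, a sound copy reports exactly the patterns $P$ with $\bar P\preceq\bar T$ and $\Delta(P,T)\le k$, each with the value $\Delta(P,T)$. Since $\Delta(P,T)\ge\delta(P,T)$, all these patterns belong to $\occ$. The first two steps take $\Ooh(1)$ time, and there are $\Oh(\log d)$ active clusters. So by Theorem~\ref{th:errata}, a sound copy spends $\Ooh(\tau^3\Lambda+3^k\tau^2|\occ|)$ time on every letter.

We run $\lambda$ independent copies, and report each pattern with the smallest value found for it. Fix a position of the text and a pattern $P$ with $\delta(P,T)\le k$. By Lemmas~\ref{lm:alignment} and~\ref{lm:mask}(a), in each copy both $\Delta(P,T)=\delta(P,T)$ and $\bar P\preceq\bar T$ hold with probability at least $9/16$. There are at most $n^2$ pairs of a position and a pattern. Hence, with high probability, all copies are sound and for each such pair both conditions hold in some copy. In that case all answers are correct.

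If only one closest pattern is required, we ask each tree for one closest kernel and return the best answer over all active clusters and all copies. No value found is below the true distance of its pattern, and in some copy a closest pattern has its true distance. So the pattern returned is a closest one.
\end{proof}

\begin{remark}
Between two letters, the only information about the text is $\Ooh(1)$ words and the states of $\Ooh(1)$ exact dictionary matchers. All other structures are read-only. They can therefore be shared between many texts, as in the multi-stream model of Golan, Kopelowitz, and Porat~\cite{GKP18}.
\end{remark}

\section{Lower bounds}\label{sec:lower}
We finish by transferring two known lower bounds for the Hamming distance to our problem. Here $k\ge1$ is arbitrary. Given an instance of dictionary matching with $k$ mismatches, insert the reversed separator between every two consecutive letters of each pattern and of the text. Apply Lemma~\ref{lm:separators} to the reversed strings, with single letters as the pieces. It shows that, at the positions of the original letters, a new pattern is within edit distance $k$ of a suffix of the new text exactly when the original pattern occurs with at most $k$ mismatches. The reduction keeps $k$ and $d$, so Theorem~\ref{th:main} applies to mismatches as well. In the other direction, it transfers the bound of $\Omega(kd)$ bits from~\cite{GS22}.

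\begin{lemma}\label{lm:space}
Every streaming algorithm for dictionary matching with $k$ edits that is correct with probability at least $2/3$ uses $\Omega(kd)$ bits of space.
\end{lemma}

The second bound follows the usual reduction from Orthogonal Vectors; compare~\cite{AW15,CFS19}. It holds regardless of space.

\begin{lemma}\label{lm:time}
Assume the Strong Exponential Time Hypothesis for randomised algorithms. For all constants $0<\varepsilon<1$ and $a\ge1$, there is a constant $c$ with the following property. No algorithm can, for all $k\le c\log d$, preprocess $d$ patterns of total length $L$ in $\Ooh(L^a)$ time and then decide whether $\occ$ is empty in $\Ooh(d^{1-\varepsilon})$ time per letter.
\end{lemma}
\begin{proof}
Let $\alpha=1/(2a)$. By~\cite{Williams05}, the hypothesis gives a constant $c'$ such that, for two sets of $N$ Boolean vectors of dimension $D=c'\log N$, one cannot decide in $\Ooh(N^{2-\alpha\varepsilon})$ time whether some vector of the first set is orthogonal to some vector of the second. Let $c=c'/\alpha$.

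Encode the coordinates of the first set by $0\mapsto\mathtt{xy}$, $1\mapsto\mathtt{xz}$, and those of the second by $0\mapsto\mathtt{xw}$, $1\mapsto\mathtt{wy}$. The encodings of $u$ and $v$ are at Hamming distance $D+\langle u,v\rangle$. Split the first set into dictionaries of $d=N^\alpha$ patterns, let the text be the concatenation of the encodings of the second set, and put $k=D=c\log d$. Apply the reduction above, and inspect the answers at the ends of the encoded vectors. An algorithm as in the statement would detect an orthogonal pair in time $N^{1-\alpha}\cdot\Ooh(N^{1/2}+N^{1+\alpha(1-\varepsilon)})=\Ooh(N^{2-\alpha\varepsilon})$, a contradiction.
\end{proof}

\end{document}
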